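\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{tikz}

\newenvironment{claimproof}{\noindent\emph{Proof of claim.\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\makeatletter\renewcommand{\ALG@name}{Procedure}\makeatother

\newcommand{\Alg}{\mathrm{ALG}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\underline{\omega}}
\newcommand{\hi}{\overline{\omega}}
\newcommand{\Lo}{\underline{W}}
\newcommand{\Hi}{\overline{W}}

\title{Dual-fitting analysis and tight bounds for online broadcast scheduling with speed augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online broadcast scheduling, in which one transmission of a unit-size page serves all requests waiting for that page. For total flow time at speed $1+\epsilon$, the competitive ratios known so far are $O(1/\epsilon^3)$ for deterministic algorithms and $O(1/\epsilon^2)$ for randomized ones, against a lower bound of $\Omega(1/\epsilon)$. We prove that the optimal ratio is $\Theta(1/\epsilon^2)$ in both cases.

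We first give a deterministic algorithm that needs no rounding step. Its cost is compared directly with dual solutions whose prices are upper envelopes of curves, one curve per page. The bound $O(1/\epsilon^2)$ also holds when each request has its own concave cost function, and for the weighted $\ell_k$-norms of flow time with a constant independent of $k$. We then prove a lower bound of $\Omega(1/\epsilon^2)$ for randomized algorithms. The same construction applies to non-clairvoyant scheduling with speed-up curves, where it shows that the algorithm LAPS of Edmonds and Pruhs is optimal up to a constant factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In \emph{broadcast scheduling}, a server stores pages of unit size and receives a finite set of requests over time. Request $j$ asks for a page $p_j$ and becomes known at its \emph{release time} $r_j\ge 0$. A server of speed $\alpha$ transmits one page at a time, without interruption, in time $1/\alpha$. Request $j$ is served by the first transmission of $p_j$ that starts at or after $r_j$. If this transmission ends at time $C_j$, then the \emph{flow time} of $j$ is $F_j=C_j-r_j$.

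The classical objective is the \emph{total flow time} $\sum_j F_j$. We also consider two generalizations. In the first, each request comes with a non-decreasing concave function $g_j$ with $g_j(0)=0$, and the objective is $\sum_j g_j(F_j)$. In the second, each request has a weight $w_j>0$, and the objective is the \emph{weighted $\ell_k$-norm} $(\sum_j w_jF_j^k)^{1/k}$ for a given $k\ge1$.

The difficulty of the problem is that different schedules do different amounts of work. If a page is requested again just after its transmission, a server that had waited would have saved a transmission. The same difficulty appears in non-clairvoyant scheduling with \emph{speed-up curves}~\cite{Edmonds00}, where processors given to a job in a sequential phase are wasted and the scheduler cannot see the phases.

Neither problem admits a constant competitive ratio, and both are studied under speed augmentation~\cite{KP00}. An algorithm is \emph{$\alpha$-speed $\beta$-competitive} if its cost is at most $\beta$ times the optimal offline cost on a server that is $\alpha$ times slower. For randomized algorithms we use the expected cost and an oblivious adversary. An algorithm, which may depend on $\epsilon$, is \emph{scalable} if its ratio at speed $1+\epsilon$ is bounded by a function of $\epsilon$. In this paper we determine the best such function for both problems, up to a constant factor.
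\bigskip

\noindent
{\bf Related work.} \
Without extra speed, the competitive ratio for total flow time on $n$ pages is $\Omega(n)$ for deterministic algorithms~\cite{KPV01} and $\Omega(\sqrt n)$ for randomized ones~\cite{BCKN05}. Edmonds and Pruhs obtained constant ratios at speed $4+\epsilon$~\cite{EP03}, and at speed $6$ for Longest Wait First (LWF)~\cite{EP05}, which transmits the page with the largest accumulated waiting time. Im and Moseley~\cite{IM12} gave the first scalable algorithm, with ratio $O(1/\epsilon^{11})$. Among the pages with large waiting time, it favors those whose requests are recent.

To our knowledge, the best upper bounds are those of Bansal, Krishnaswamy and Nagarajan~\cite{BKN14}. They compute an $O(1/\epsilon^2)$-competitive fractional schedule and round it online. Randomized rounding preserves the ratio. Deterministic rounding gives $O(1/\epsilon^3)$, a bound that they also obtain for pages of different sizes. The best lower bound at speed $1+\epsilon$ is $\Omega(1/\epsilon)$~\cite{BCKN05}. For the $\ell_k$-norms, Edmonds, Im and Moseley~\cite{EIM11} gave a scalable algorithm for each fixed $k$.

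For speed-up curves, Edmonds and Pruhs~\cite{EP12} showed that Latest Arrival Processor Sharing (LAPS) is $(1+\epsilon)$-speed $O(1/\epsilon^2)$-competitive for total flow time. The general lower bound is again $\Omega(1/\epsilon)$~\cite{Edmonds00}. Stronger bounds have been considered for a restricted class of deterministic algorithms~\cite{EdmondsMS}.

Dual fitting for flow-time problems goes back to Anand, Garg and Kumar~\cite{AGK12}, who price a time slot in proportion to the pending weight. Our starting point is the work of Angelopoulos, Lucarelli and Thang~\cite{ALT15} on a single machine without broadcasts. They attach a curve to each job, price time by the upper envelope of these curves, and set dual variables in hindsight. They then compare the integral cost directly with the dual program of the slower machine. This saves the factor $1/\epsilon$ that is lost when a fractional schedule is rounded.
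\bigskip

\noindent
{\bf Contribution.} \
We close both gaps for total flow time in broadcast scheduling, as well as the gap for speed-up curves.

In Section~\ref{sec:upper} we carry the approach of~\cite{ALT15} over to broadcasts. Two points require new arguments. First, the curve of a page is a sum over its requests, so the dual variables of different transmissions of that page can interfere. We prevent this by never letting a request pay more than its own waiting cost. Second, under this restriction a transmission no longer pays the full price of its slot. We bound the shortfall with a second dual solution. The resulting algorithm combines the waiting costs of LWF with the preference for recent arrivals of LAPS and of~\cite{IM12}. It is deterministic and $(1+\epsilon)$-speed $O(1/\epsilon^2)$-competitive for concave costs (Theorem~\ref{thm:concave}) and for all $\ell_k$-norms (Theorem~\ref{thm:norm}).

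In Section~\ref{sec:lower} we prove a lower bound of $\Omega(1/\epsilon^2)$ for randomized algorithms, both for broadcast scheduling (Theorem~\ref{thm:lb}) and for speed-up curves (Theorem~\ref{thm:curves}). This part does not use duality. As in~\cite{KPV01,BCKN05}, repeated requests punish an algorithm that transmits too early. The new ingredient is to apply this threat on $\Theta(1/\epsilon)$ nested time scales at once.

Table~\ref{tab:results} lists the old and the new bounds.

\begin{table}[t]
\centering
{\footnotesize
\begin{tabular}{|l||c|c|}
\hline
problem & lower bound & upper bound\\
\hline\hline
broadcast, total flow time, & $\Omega(1/\epsilon)$ \cite{BCKN05} & $O(1/\epsilon^3)$ \cite{BKN14}\\
deterministic & $\bm{\Omega(1/\epsilon^2)}$ & $\bm{O(1/\epsilon^2)}$\\
\hline
broadcast, total flow time, & $\Omega(1/\epsilon)$ \cite{BCKN05} & $O(1/\epsilon^2)$ \cite{BKN14}\\
randomized & $\bm{\Omega(1/\epsilon^2)}$ & \\
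\hline
broadcast, concave costs & $\bm{\Omega(1/\epsilon^2)}$ & $\bm{O(1/\epsilon^2)}$\\
\hline
broadcast, $\ell_k$-norm & & scalable for fixed $k$ \cite{EIM11}\\
 & & $\bm{O(1/\epsilon^2)}$ \textbf{uniformly in} $\bm{k}$\\
\hline
speed-up curves, & $\Omega(1/\epsilon)$ \cite{Edmonds00} & $O(1/\epsilon^2)$ \cite{EP12}\\
total flow time & $\bm{\Omega(1/\epsilon^2)}$ & \\
\hline
\end{tabular}}
\caption{Competitive ratios at speed $1+\epsilon$. Bold entries are proved in this paper. The new upper bounds are deterministic, and the new lower bounds allow randomization.}
\label{tab:results}
\end{table}
\bigskip

\noindent
{\bf Notation.} \
Requests are numbered in order of release, with ties broken arbitrarily. We say that $i$ is \emph{older} than $j$ if $i<j$. We write $x^+=\max\{x,0\}$, and we assume throughout that $0<\epsilon\le1$.

\section{Linear programming relaxation}
\label{sec:lp}

In this section and the next, we scale time so that an online transmission lasts one unit and an offline transmission lasts $1+\epsilon$ units. Our algorithm starts transmissions only at integer times, and \emph{slot} $t$ is the interval $[t,t+1)$. The first slot in which request $j$ can be served is $s_j=\lceil r_j\rceil$.

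For $t\ge s_j$, let $G_j(t)$ be the cost charged for serving $j$ in slot $t$. We use
\begin{align}
G_j(t)&=g_j(t+1-r_j) &&\text{for concave costs,}\label{eq:Gconcave}\\
G_j(t)&=w_j\,(t+1-s_j)^k &&\text{for the $\ell_k$-norm.}\label{eq:Gnorm}
\end{align}
The \emph{cost rate} of $j$ is given by $\omega_j(s_j)=G_j(s_j)$ and $\omega_j(t)=G_j(t)-G_j(t-1)$ for $t>s_j$. It is non-negative, and $G_j(t)=\sum_{\tau=s_j}^t\omega_j(\tau)$.

The following program is the standard relaxation~\cite{KPV01}, written for the slower server. The variable $x_{pt}$ is the amount of page $p$ sent in slot $t$, and $y_{jt}$ is the extent to which request $j$ is served in that slot.
\begin{align*}
\min\ \sum_j\sum_{t\ge s_j}&G_j(t)\,y_{jt} \tag{$P$}\\
\sum_{t\ge s_j}y_{jt}&\ge1 &&\forall j\\
0\le y_{jt}&\le x_{p_jt} &&\forall j,\ t\ge s_j\\
\sum_p x_{pt}&\le\frac1{1+\epsilon},\quad x_{pt}\ge 0 &&\forall t,\ p
\end{align*}
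Let $\LP$ denote its optimal value. Since $G_j$ is non-decreasing,
\begin{equation}\label{eq:first}
\LP\ge\sum_jG_j(s_j).
\end{equation}
The next lemma is proved in Appendix~\ref{app:lp}.

\begin{lemma}\label{lem:relax}
Let $F_j^*$ be the flow times in any offline schedule. Then $\LP\le3\sum_jg_j(F_j^*)$ under~\eqref{eq:Gconcave}, and $\LP\le3^k\sum_jw_j(F_j^*)^k$ under~\eqref{eq:Gnorm}.
\end{lemma}

A dual solution is determined by one value $\lambda_j\ge0$ per request. Given these values, the \emph{curve} of page $p$ and the \emph{price} of slot $t$ are
\[
\gamma_p(t)=\sum_{j:\ p_j=p,\ s_j\le t}\bigl(\lambda_j-G_j(t)\bigr)^+
\qquad\text{and}\qquad
\gamma(t)=\max_p\gamma_p(t).
\]
Weak duality takes the following form.

\begin{lemma}\label{lem:dual}
For all values $\lambda_j\ge0$, we have $\sum_j\lambda_j\le\LP+\frac1{1+\epsilon}\sum_t\gamma(t)$.
\end{lemma}
\begin{proof}
For every feasible solution $(x,y)$ of $(P)$,
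\[
\sum_j\lambda_j\le\sum_j\sum_{t\ge s_j}\lambda_jy_{jt}
\le\sum_j\sum_{t\ge s_j}G_j(t)y_{jt}+\sum_t\sum_p\gamma_p(t)x_{pt}.
\]
The last term is at most $\frac1{1+\epsilon}\sum_t\gamma(t)$.
\end{proof}

\section{A framework for dual-fitting analysis}
\label{sec:upper}

Let $e_j$ be the slot in which the algorithm serves request $j$, and let $P_t=\{j:s_j\le t\le e_j\}$ be the set of requests \emph{pending} in slot $t$. We will bound the quantity
\[
\Alg=\sum_jG_j(e_j)=\sum_t\sum_{j\in P_t}\omega_j(t).
\]

We begin with the intuition, in the case of constant cost rates. Suppose that the price of each slot is $\theta$ times the total rate of the pending requests, for a parameter $\theta>0$. If every transmission could collect the price of its slot in dual variables, Lemma~\ref{lem:dual} would give $\LP\ge\frac{\epsilon\theta}{1+\epsilon}\Alg$.

Now consider a transmission that is paid for by a request $j$ and by the later requests for the same page. The amount it collects is limited in two ways. It should not exceed the waiting cost of these requests, so that their part of the curve vanishes once they are served. It should also not exceed the lowest price since the release of $j$. The pending requests older than $j$ have kept the price up during that whole period. This suggests comparing
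\[
A_j(t)=\sum_{i\in P_t:\ i\ge j,\ p_i=p_j}G_i(t)
\qquad\text{with}\qquad
O_j(t)=\sum_{i\in P_t:\ i<j}\omega_i(t).
\]
We call $j\in P_t$ \emph{ripe} in slot $t$ if $A_j(t)\ge\theta\, O_j(t)$. The oldest pending request is always ripe. Procedure~\ref{alg:lrf} defines the algorithm \emph{Latest Ripe First} (LRF).

\begin{algorithm}[h]
\begin{algorithmic}[1]
\FOR{each slot $t$ with $P_t\neq\emptyset$}
\STATE Compute $A_j(t)$ and $O_j(t)$ for all $j\in P_t$
\STATE Let $j_t$ be the largest $j\in P_t$ such that $A_j(t)\ge\theta\,O_j(t)$
\STATE Transmit the page of $j_t$
\ENDFOR
\end{algorithmic}
\caption{The algorithm LRF with parameter $\theta$.}
\label{alg:lrf}
\end{algorithm}

We call $j_t$ the \emph{leader} of slot $t$. The requests in $Y_t=\{i\in P_t:i>j_t\}$ are the \emph{young} requests of that slot, and none of them is ripe. Sums over $t$ that involve $j_t$ or $Y_t$ range over the slots with $P_t\ne\emptyset$.

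To cover cost rates that grow with time, the analysis uses two auxiliary rates $\lo_j(t),\hi_j(t)\ge0$, defined for $s_j\le t\le e_j$. They are chosen after the schedule is complete. We require the following properties, for some number $k\ge1$.
\begin{description}
\item[$(\mathcal P1)$ Monotonicity.] Both $\lo_j(t)$ and $\hi_j(t)$ are non-increasing in $t$.
\item[$(\mathcal P2)$ Upper estimate.] $\omega_j(t)\le\hi_j(t)$.
\item[$(\mathcal P3)$ Bounded growth.] $(t+1-s_j)\,\omega_j(t)\le k\,G_j(t)$.
\end{description}
Let $\Lo(t)=\sum_{j\in P_t}\lo_j(t)$ and $\Hi(t)=\sum_{j\in P_t}\hi_j(t)$, and let $\Lo$ and $\Hi$ be their sums over all slots. Finally, let $m_j(t)=\min\{\omega_j(t),\lo_j(t)\}$.

The first dual solution accounts for the requests that are older than the leader.

\begin{lemma}[older requests]\label{lem:old}
If $(\mathcal P1)$ holds, then
\[
\sum_t\sum_{i\in P_t:\ i<j_t}m_i(t)\ \le\ \frac{\LP}{\theta}+\frac{\Lo}{1+\epsilon}.
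\]
\end{lemma}
\begin{proof}
For a slot $t$, let
\[
\Lambda_t=\theta\sum_{i\in P_t:\ i<j_t}m_i(t)
\qquad\text{and}\qquad
B_t=\{i\in P_t:\ i\ge j_t,\ p_i=p_{j_t}\}.
\]
Since the leader is ripe, $\Lambda_t\le\theta O_{j_t}(t)\le A_{j_t}(t)=\sum_{i\in B_t}G_i(t)$. We can therefore choose values $\lambda_i\in[0,G_i(t)]$ for $i\in B_t$ whose sum is $\Lambda_t$. The requests of $B_t$ are served in slot $t$, so the sets $B_t$ are disjoint. All remaining requests get $\lambda_i=0$.

Fix a page $p$ and a slot $\tau$ with $\gamma_p(\tau)>0$. A request $i$ that contributes to $\gamma_p(\tau)$ satisfies $s_i\le\tau$ and $G_i(\tau)<\lambda_i\le G_i(e_i)$, hence $\tau<e_i$. All requests for $p$ that are pending in slot $\tau$ are served together. The contributing requests thus belong to a single set $B_t$ with $s_{j_t}\le\tau<t$, and $\gamma_p(\tau)\le\Lambda_t$.

Every $i\in P_t$ with $i<j_t$ has $s_i\le s_{j_t}\le\tau$, so it belongs to $P_\tau$. By $(\mathcal P1)$ it satisfies $m_i(t)\le\lo_i(\tau)$. It follows that $\Lambda_t\le\theta\Lo(\tau)$. We have shown that $\gamma(\tau)\le\theta\Lo(\tau)$ for every $\tau$, and Lemma~\ref{lem:dual} gives $\sum_t\Lambda_t\le\LP+\theta\Lo/(1+\epsilon)$.
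\end{proof}

The second dual solution accounts for the young requests. They have accumulated little cost, and we use this to show that their curves have a low envelope.

\begin{lemma}[young requests]\label{lem:young}
If $(\mathcal P1)$, $(\mathcal P2)$ and $(\mathcal P3)$ hold, then
\[
\sum_t\sum_{i\in Y_t}\omega_i(t)\ \le\ \LP+\frac{4k\theta\,\Hi}{1+\epsilon}.
\]
\end{lemma}
\begin{proof}
Set $\lambda_i=\sum_{t:\,i\in Y_t}\omega_i(t)$. By Lemma~\ref{lem:dual}, it suffices to prove that $\sum_\tau\gamma(\tau)\le4k\theta\Hi$.

Fix a page $p$ and a slot $\tau$. For $t>\tau$, let $S_t=\{i\in Y_t:p_i=p,\ s_i\le\tau\}$. The slots up to $\tau$ contribute at most $G_i(\tau)$ to $\lambda_i$. Hence
\begin{equation}\label{eq:curve}
\gamma_p(\tau)\le\sum_{t>\tau}\ \sum_{i\in S_t}\omega_i(t).
\end{equation}

Suppose that $S_t\neq\emptyset$, and let $i_0$ be its oldest request. Since $i_0$ is not ripe, $\sum_{i\in S_t}G_i(t)\le A_{i_0}(t)<\theta O_{i_0}(t)$. Every request counted in $O_{i_0}(t)$ is pending both in slot $\tau$ and in slot $t$. By $(\mathcal P1)$ and $(\mathcal P2)$ we obtain
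\begin{equation}\label{eq:cost}
\sum_{i\in S_t}G_i(t)\le\theta\min\{\Hi(\tau),\Hi(t)\},
\end{equation}
and then, by $(\mathcal P3)$,
\begin{equation}\label{eq:rate}
\sum_{i\in S_t}(t+1-s_i)\,\omega_i(t)\le k\theta\min\{\Hi(\tau),\Hi(t)\}.
\end{equation}

Write $\sigma_t=s_{j_t}$, and note that $S_t\neq\emptyset$ implies $\sigma_t\le\tau$. We call a slot $t>\tau$ with $S_t\ne\emptyset$ \emph{short} if $\tau-\sigma_t\le t-\tau$, and \emph{long} otherwise. We bound the two kinds of slots separately.

\begin{claim}\label{cl:short}
The short slots contribute at most
\[
\beta(\tau)=\sum_{t:\ \sigma_t\le\tau\le t}\frac{2k\theta\,\Hi(t)}{t+1-\sigma_t}
\]
to the right-hand side of~\eqref{eq:curve}.
\end{claim}
\begin{claimproof}
If $t$ is short and $i\in S_t$, then $t+1-\sigma_t\le2(t+1-\tau)\le2(t+1-s_i)$. By~\eqref{eq:rate}, we get $\sum_{i\in S_t}\omega_i(t)\le2k\theta\Hi(t)/(t+1-\sigma_t)$.
\end{claimproof}

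\begin{claim}\label{cl:long}
The long slots contribute at most $(k+1)\theta\,\Hi(\tau)$ to the right-hand side of~\eqref{eq:curve}.
\end{claim}
\begin{claimproof}
We may assume that a long slot exists. Let $t^*$ be the last one, and let $d=t^*-\tau$. Then $\sigma_{t^*}<\tau-d$, and there are at most $d$ long slots. Since $S_{t^*}\neq\emptyset$, page $p$ is not transmitted in the slots $\tau,\dots,t^*-1$.

First consider a request $i$ with $s_i\ge\tau-d$ that belongs to $S_t$ for some long slot $t$. It is pending in slot $\tau$, and hence also in slot $t^*$. Moreover $s_i>\sigma_{t^*}$, so $i>j_{t^*}$ and $i\in S_{t^*}$. Over all long slots, such requests contribute at most $\sum_{i\in S_{t^*}}G_i(t^*)$. This is at most $\theta\Hi(\tau)$ by~\eqref{eq:cost}.

Every other request $i\in S_t$ has $t+1-s_i>d$. By~\eqref{eq:rate}, these requests together contribute at most $k\theta\Hi(\tau)/d$ in each long slot, and so at most $k\theta\Hi(\tau)$ overall.
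\end{claimproof}

Neither bound depends on $p$, so $\gamma(\tau)\le\beta(\tau)+(k+1)\theta\Hi(\tau)$. A slot $t$ appears in $\beta(\tau)$ for exactly $t+1-\sigma_t$ values of $\tau$, which gives $\sum_\tau\beta(\tau)=2k\theta\Hi$. Therefore $\sum_\tau\gamma(\tau)\le(3k+1)\theta\Hi\le4k\theta\Hi$.
\end{proof}

\begin{theorem}\label{thm:framework}
For all auxiliary rates that satisfy $(\mathcal P1)$, $(\mathcal P2)$ and $(\mathcal P3)$, the schedule of LRF satisfies
\[
\sum_j\ \sum_{t=s_j}^{e_j-1}m_j(t)\ \le\ \Bigl(1+\frac1\theta\Bigr)\LP+\frac{\Lo+4k\theta\,\Hi}{1+\epsilon}.
\]
\end{theorem}
\begin{proof}
The leader of a slot is served in that slot. Thus, if $s_j\le t<e_j$, request $j$ is either older than $j_t$ or belongs to $Y_t$. Since $m_j(t)\le\omega_j(t)$, the theorem follows by adding Lemmas~\ref{lem:old} and~\ref{lem:young}.
\end{proof}

We now choose the auxiliary rates for each of our two objectives.

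\subsection{Online broadcast scheduling with concave cost functions}

Under~\eqref{eq:Gconcave}, $\Alg$ is exactly the cost of the algorithm. By concavity, the rate $\omega_j$ is non-increasing. This includes the first slot, because
\[
\omega_j(s_j)\ge g_j(s_j+1-r_j)-g_j(s_j-r_j)\ge\omega_j(s_j+1).
\]
Hence the three properties hold with $\lo_j=\hi_j=\omega_j$ and $k=1$.

\begin{theorem}\label{thm:concave}
LRF with $\theta=\epsilon/8$ is $(1+\epsilon)$-speed $\frac{120}{\epsilon^2}$-competitive for broadcast scheduling with request-dependent concave cost functions, and in particular for total (weighted) flow time.
\end{theorem}
\begin{proof}
We have $\Lo=\Hi=\Alg$. The left-hand side in Theorem~\ref{thm:framework} equals $\Alg-\sum_j\omega_j(e_j)$. Since $\omega_j(e_j)\le G_j(s_j)$, this is at least $\Alg-\LP$ by~\eqref{eq:first}. Therefore
\[
\frac{\epsilon-4\theta}{1+\epsilon}\,\Alg\le\Bigl(2+\frac1\theta\Bigr)\LP.
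\]
For $\theta=\epsilon/8$ this gives $\Alg\le\frac{4(1+\epsilon)(4+\epsilon)}{\epsilon^2}\LP\le\frac{40}{\epsilon^2}\LP$. Lemma~\ref{lem:relax} completes the proof.
\end{proof}

\subsection{Online broadcast scheduling with $\ell_k$-norm objectives}

Under~\eqref{eq:Gnorm}, the rates increase with time. As in earlier work on $\ell_k$-norms~\cite{BP03,EIM11}, we give up a small initial fraction of the life of each request. Let $f_j=e_j+1-s_j$, so that $\Alg=\sum_jw_jf_j^k$ and $F_j\le2f_j$. With $\eta=\epsilon/8$, define the constant rates
\[
\lo_j(t)=w_j(\eta f_j)^{k-1}\qquad\text{and}\qquad\hi_j(t)=k\,w_jf_j^{k-1}.
\]

\begin{lemma}\label{lem:norm}
These rates satisfy $(\mathcal P1)$, $(\mathcal P2)$ and $(\mathcal P3)$. Moreover,
\[
\sum_j\sum_{t=s_j}^{e_j-1}m_j(t)\ge(1-2\eta)\,\eta^{k-1}\Alg-\LP.
\]
\end{lemma}
\begin{proof}
Let $a=t+1-s_j\in\{1,\dots,f_j\}$. Then $\omega_j(t)=w_j(a^k-(a-1)^k)$ lies between $w_ja^{k-1}$ and $kw_ja^{k-1}$. The upper bound gives $(\mathcal P2)$ and $(\mathcal P3)$, and $(\mathcal P1)$ holds because the auxiliary rates are constant.

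The lower bound shows that $m_j(t)=w_j(\eta f_j)^{k-1}$ whenever $a\ge\eta f_j$. At least $(1-\eta)f_j-1$ values $a<f_j$ satisfy this condition. Using $x^{k-1}\le x^k+1$ for $x=\eta f_j$, we get
\[
\sum_{t=s_j}^{e_j-1}m_j(t)\ge w_j(\eta f_j)^{k-1}\bigl((1-\eta)f_j-1\bigr)\ge(1-2\eta)\eta^{k-1}w_jf_j^k-w_j.
\]
Finally, $\sum_jw_j\le\LP$ by~\eqref{eq:first}.
\end{proof}

\begin{theorem}\label{thm:norm}
For every $k\ge1$, LRF with $\theta=(\epsilon/8)^k/(4k^2)$ is $(1+\epsilon)$-speed $O(1/\epsilon^2)$-competitive for the weighted $\ell_k$-norm of flow time. The hidden constant does not depend on $k$.
\end{theorem}
\begin{proof}
We have $\Lo=\eta^{k-1}\Alg$ and $\Hi=k\,\Alg$. Theorem~\ref{thm:framework} and Lemma~\ref{lem:norm} give
\[
\Bigl(\Bigl(\frac{\epsilon}{1+\epsilon}-2\eta\Bigr)\eta^{k-1}-4k^2\theta\Bigr)\Alg\le\Bigl(2+\frac1\theta\Bigr)\LP.
\]
Since $\frac\epsilon{1+\epsilon}\ge4\eta$ and $4k^2\theta=\eta^k$, the coefficient on the left is at least $\eta^k$. The coefficient on the right is at most $5k^2\eta^{-k}$. Hence $\Alg\le5k^2\eta^{-2k}\LP$. By $F_j\le2f_j$ and Lemma~\ref{lem:relax}, the ratio of the norms is at most $6(5k^2)^{1/k}\eta^{-2}$, and $(5k^2)^{1/k}\le5e^{2/e}$.
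\end{proof}

\section{A framework for lower bounds}
\label{sec:lower}

From now on the offline server has speed $1$ and the online server has speed $1+\epsilon$. The objective is total flow time. We assume that $\epsilon\le1/240$, and we set $M=\lfloor1/(30\epsilon)\rfloor\ge8$.

The instances consist of \emph{bursts}. In a burst, one item out of every $M$ is a \emph{decoy}, on which early work is wasted. The offline server postpones only the decoys. The online server cannot recognize them, and its extra speed is too small to absorb the waste, so it has to postpone a constant fraction of all items. After each burst we keep it busy with more urgent items, for a period about $M$ times as long as the burst. Each of these two effects contributes a factor $M$ to the ratio.

We first describe the layout in time, which is the same for both problems. For each \emph{level} $i=1,\dots,M$, let
\[
D_i=M^{i+1}\qquad\text{and}\qquad\delta_i=M^{M-i},
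\]
and let $D_0=D_1$ and $\delta_0=\delta_1$. The product $H=\delta_iD_i=M^{M+1}$ does not depend on $i$. An \emph{$i$-burst} is a time interval of length $D_i$ in which $D_i$ units of work arrive, with $\delta_i$ requests or jobs per unit of work.

A \emph{$0$-block} is a $0$-burst. For $i\ge1$, an \emph{$i$-block} is an $i$-burst followed by $M-1$ blocks of level $i-1$, which form its \emph{tail} (see Figure~\ref{fig:blocks}). By induction, an $i$-block with $i\ge1$ has length $MD_i$, and its tail has length $(M-1)D_i$. The instance is a sequence of $M$-blocks that fills an interval $[0,T]$, where $T\ge HM/\epsilon^2$ can be arbitrarily large.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.3]
\draw[fill=black!30] (0,0) rectangle (3,0.6);
\node at (1.5,0.3) {$2$};
\foreach \x in {3,6}{
  \draw[fill=black!12] (\x,0) rectangle (\x+1,0.6);
  \node at (\x+0.5,0.3) {$1$};
  \foreach \y in {1,2}{
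    \draw (\x+\y,0) rectangle (\x+\y+1,0.6);
    \node at (\x+\y+0.5,0.3) {$0$};
  }
}
\draw[<->] (3,-0.25) -- (9,-0.25) node[midway,below,font=\scriptsize] {tail of the $2$-block};
\end{tikzpicture}
\caption{A $2$-block, drawn for $M=3$. Each rectangle is a burst, labeled by its level.}
\label{fig:blocks}
\end{figure}

Let $\mathcal B$ be the set of bursts of positive level, and let $i(b)$ be the level of burst $b$. The $0$-bursts occupy a fraction $(1-1/M)^M\le1/e$ of the time. Hence
\begin{equation}\label{eq:share}
\sum_{b\in\mathcal B}D_{i(b)}\ge\frac35\,T.
\end{equation}

The decoys will be chosen at random. Fix a deterministic online algorithm, and let $\mathcal F$ be its total flow time. In each application we define non-negative random variables: the \emph{early work} $X_b$ on each burst $b\in\mathcal B$, the \emph{wasted work} $Z$, and the \emph{backlog} $V_i(t)$ at time $t$ of the levels up to $i$. With $X=\sum_{b\in\mathcal B}X_b$, they will have the following properties.
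\begin{description}
\item[$(\mathcal Q1)$] At every time $t$, at least $\frac12\sum_{i=1}^M\delta_iV_i(t)$ requests or jobs are released and not completed.
\item[$(\mathcal Q2)$] If $b\in\mathcal B$ starts an $i$-block, then $V_i(t)\ge D_i/2-X_b$ throughout the tail of that block.
\item[$(\mathcal Q3)$] $\mathcal F\ge\frac14\bigl((Z-\epsilon T-1)^+\bigr)^2$.
\item[$(\mathcal Q4)$] $\E[Z]\ge\E[X]/(2M)$.
\end{description}

\begin{theorem}\label{thm:lbframework}
Suppose that every deterministic algorithm satisfies $(\mathcal Q1)$--$(\mathcal Q4)$, and that every outcome of the random instance has offline cost at most $3HT/M$. Then every randomized algorithm of speed $1+\epsilon$ has competitive ratio at least $M(M-1)/60=\Omega(1/\epsilon^2)$.
\end{theorem}
\begin{proof}
We show that $\E[\mathcal F]\ge H(M-1)T/20$ for every deterministic algorithm.

\medskip
\noindent{\em Case 1: $\E[X]\le T/5$.} \ The total flow time is the integral over time of the number of unfinished requests or jobs. Blocks of the same level are disjoint. By $(\mathcal Q1)$, $(\mathcal Q2)$ and~\eqref{eq:share},
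\[
\mathcal F\ge\frac12\sum_{b\in\mathcal B}\delta_{i(b)}(M-1)D_{i(b)}\Bigl(\frac{D_{i(b)}}2-X_b\Bigr)
\ge\frac{H(M-1)}2\Bigl(\frac{3T}{10}-X\Bigr).
\]
Taking expectations gives the bound.

\medskip
\noindent{\em Case 2: $\E[X]>T/5$.} \ By $(\mathcal Q4)$, we have $\E[Z]\ge T/(10M)\ge3\epsilon T$. By $(\mathcal Q3)$ and Jensen's inequality, $\E[\mathcal F]\ge(2\epsilon T-1)^2/4\ge\epsilon^2T^2/4$. This exceeds $H(M-1)T/20$ because $T\ge HM/\epsilon^2$.

\medskip
A randomized algorithm is a distribution over deterministic ones. Its expected cost is therefore at least $H(M-1)T/20$ on some outcome of the instance, while the offline cost of that outcome is at most $3HT/M$.
\end{proof}

To verify $(\mathcal Q1)$ we will use the inequality
\begin{equation}\label{eq:layers}
\delta_h\ge\frac12\sum_{i=\max\{h,1\}}^M\delta_i\qquad\text{for } 0\le h\le M,
\end{equation}
which holds because $\delta_1,\dots,\delta_M$ is a geometric sequence of ratio $1/M$. In the rest of this section, times inside a burst or block are measured from its start. For an $i$-burst we write $u=(1-1/M)D_i$.

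\subsection{Online broadcast scheduling with total flow time}

An $i$-burst contains $D_i/M$ \emph{groups}, released at times $0,\ M-1,\ 2(M-1),\dots$ Each group consists of $M$ new pages, and each of these pages receives $\delta_i$ requests. In each group, independently, one page is chosen uniformly at random as the decoy. At time $u$, every decoy of the burst receives one more request.

The burst introduces $D_i$ pages, and at least $t$ of them are released by time $t$, for every $t\le D_i$. Consequently, at least $t$ pages of a block are released by time $t$, for every $t$ within the block.

\begin{lemma}\label{lem:optb}
Every outcome has an offline schedule of total flow time at most $3HT/M$.
\end{lemma}
\begin{proof}
In an $i$-burst, transmit the $M-1$ ordinary pages of each group as soon as the group is released. The last group ends at time $u$. Then transmit the $D_i/M$ decoys during $[u,D_i]$.

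A request for an ordinary page has flow time at most $M$. Each decoy has at most $2\delta_i$ requests, each with flow time at most $D_i$. Since $D_i\ge M^2$, the cost of the burst is at most
\[
\delta_iD_iM+\frac{2\delta_iD_i^2}{M}\le\frac{3HD_i}{M}.
\]
The lengths of the bursts add up to $T$.
\end{proof}

Call a page \emph{early} if the algorithm starts to transmit it at or after its release, and before the time $u$ of its burst. Let $X_b$ be the number of early pages of burst $b$, and let $Z$ be the number of early decoys in the bursts of $\mathcal B$. Let $V_i(t)$ be the number of pages of level at most $i$ that are released by time $t$ and for which no transmission has started since their release.

\begin{lemma}\label{lem:propb}
Properties $(\mathcal Q1)$--$(\mathcal Q4)$ hold.
\end{lemma}
\begin{proof}
A page of level $h$ that is counted in the backlog has at least $\delta_h$ unserved requests. It is counted in $V_i(t)$ only for $i\ge h$. Thus $(\mathcal Q1)$ follows from~\eqref{eq:layers}.

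For $(\mathcal Q2)$, let $t\in[D_i,MD_i)$ be a time in the tail of an $i$-block with first burst $b$. At least $t$ pages of the block are released by time $t$, and all of them have level at most $i$. Before time $u$, the algorithm starts to serve only $X_b$ of them. During $[u,t]$ it starts at most $(1+\epsilon)(t-u)+1$ transmissions. Hence
\[
V_i(t)\ge u-\epsilon t-1-X_b\ge\Bigl(1-\frac18-\frac1{30}-\frac1{64}\Bigr)D_i-X_b\ge\frac{D_i}2-X_b.
\]

For $(\mathcal Q3)$, call a transmission \emph{useful} if it serves some request. Each of the $T$ pages has a useful transmission, and each early decoy has two. At most $(1+\epsilon)T+1$ transmissions start during $[0,T]$. So at least $Q=(Z-\epsilon T-1)^+$ useful transmissions start after time $T$, when all requests have been released. The $h$-th of them serves a request with flow time at least $h/(1+\epsilon)$. Therefore $\mathcal F\ge Q^2/(2(1+\epsilon))\ge Q^2/4$.

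For $(\mathcal Q4)$, observe that the decoys of a burst do not affect the input before time $u$. The set of early pages of the burst is thus independent of the choice of its decoys. Each page is a decoy with probability $1/M$, so $\E[Z]=\E[X]/M$.
\end{proof}

Lemmas~\ref{lem:optb} and~\ref{lem:propb} allow us to apply Theorem~\ref{thm:lbframework}. Together with Theorem~\ref{thm:concave}, this gives our main result.

\begin{theorem}\label{thm:lb}
Every randomized online algorithm of speed $1+\epsilon$ for broadcast scheduling has competitive ratio $\Omega(1/\epsilon^2)$ for total flow time. The optimal ratio is therefore $\Theta(1/\epsilon^2)$, with or without randomization.
\end{theorem}

\subsection{Non-clairvoyant scheduling with speed-up curves}

In the model of~\cite{Edmonds00,EP12}, a job is a sequence of phases. Each phase has an amount of work and a non-decreasing sublinear function $\Gamma$. A scheduler of speed $\alpha$ gives each job $j$ a share $\rho_j(t)\ge0$ of the processors, with $\sum_j\rho_j(t)\le1$, and the current phase of $j$ advances at rate $\alpha\Gamma(\rho_j(t))$. We need only \emph{parallel} phases, with $\Gamma(\rho)=\rho$, and \emph{sequential} phases, with $\Gamma(\rho)=1$ for all $\rho\ge0$. A \emph{non-clairvoyant} scheduler observes only the releases and completions of jobs. The \emph{capacity} that our online scheduler gives to job $j$ is $(1+\epsilon)\int\rho_j(t)\,dt$.

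An $i$-burst now contains $H/M$ groups of $M$ jobs, released at the multiples $0,\ (M-1)/\delta_i,\ 2(M-1)/\delta_i,\dots$ of $(M-1)/\delta_i$. Each job has a parallel phase of work $1/\delta_i$. In each group, independently, one job is chosen uniformly at random as the decoy. If the group is released at time $r$, its decoy has a sequential phase of work $u-r$ before its parallel phase.

The burst contains $D_i$ units of parallel work. As before, at least $t$ units of parallel work of a block are released by time $t$, for every $t$ within the block.

\begin{lemma}\label{lem:optc}
Every outcome has an offline schedule of total flow time at most $3HT/M$.
\end{lemma}
\begin{proof}
In an $i$-burst, run the ordinary jobs of each group one after another, as soon as the group is released. This ends at time $u$, which is also when the sequential phases end. Then run the decoys during $[u,D_i]$. Since $H\ge M^2$, the cost of the burst is at most
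\[
H\cdot\frac M{\delta_i}+\frac HM\cdot D_i=MD_i+\frac{HD_i}M\le\frac{2HD_i}M.\qedhere
\]
\end{proof}

In the online schedule, no sequential phase of a burst ends before time $u'=u/(1+\epsilon)$. Let $X_b$ be the parallel work done on burst $b$ before its time $u'$. Let $Z$ be the total capacity given to the decoys of the bursts in $\mathcal B$ before the respective times $u'$. Let $V_i(t)$ be the remaining parallel work at time $t$ of the released jobs of level at most $i$.

\begin{lemma}\label{lem:propc}
Properties $(\mathcal Q1)$--$(\mathcal Q4)$ hold.
\end{lemma}
\begin{proof}
An unfinished job of level $h$ has at most $1/\delta_h$ remaining parallel work, so $(\mathcal Q1)$ follows from~\eqref{eq:layers}.

For $(\mathcal Q2)$, let $t$ be a time in the tail of an $i$-block with first burst $b$. Then
\[
V_i(t)\ge t-X_b-(1+\epsilon)(t-u')=u-\epsilon t-X_b\ge D_i/2-X_b.
\]

For $(\mathcal Q3)$, note that the capacity counted in $Z$ does no parallel work. At least $Z-\epsilon T$ parallel work thus remains at time $T$. No job has more than one unit of it, so at least $Z-\epsilon T-(1+\epsilon)y$ jobs are unfinished at time $T+y$. Integrating over $y\ge0$ gives $\mathcal F\ge\frac14((Z-\epsilon T)^+)^2$.

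Property $(\mathcal Q4)$ needs more care than before, because completions reveal information about the decoys. Fix a group in a burst of $\mathcal B$, let $q$ be the parallel work of each of its jobs, and condition on the decoys of all other groups. Consider the \emph{reference run} of the algorithm on the instance in which this group has no decoy. Let $a_1,\dots,a_M\in[0,q]$ be the work done on the jobs of the group before time $u'$ in that run, and let $a=\sum_ha_h$.

Suppose now that job $h$ is the decoy. The algorithm sees the same events as in the reference run until time $u'$ or until job $h$ has received capacity $q$, whichever comes first. It therefore gives the decoy at least $a_h$ capacity before time $u'$. Averaging over $h$, the group contributes at least $a/M$ to $Z$ in expectation.

If $a_h<q$, the two runs agree until time $u'$, and the group contributes at most $a$ to $X$. If $a_h=q$, it contributes at most $Mq$. The second case occurs for at most $a/q$ values of $h$. The expected contribution of the group to $X$ is thus at most $a+\frac{a}{qM}\cdot Mq=2a$. Removing the conditioning and summing over the groups gives $(\mathcal Q4)$.
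\end{proof}

LAPS is $(1+\epsilon)$-speed $O(1/\epsilon^2)$-competitive for total flow time in this model~\cite{EP12}. Lemmas~\ref{lem:optc} and~\ref{lem:propc}, with Theorem~\ref{thm:lbframework}, show that this cannot be improved.

\begin{theorem}\label{thm:curves}
Every randomized non-clairvoyant algorithm of speed $1+\epsilon$ for scheduling with speed-up curves has competitive ratio $\Omega(1/\epsilon^2)$ for total flow time. Hence LAPS is optimal up to a constant factor.
\end{theorem}

\section{Conclusion}

We have shown that the optimal competitive ratio for total flow time at speed $1+\epsilon$ is $\Theta(1/\epsilon^2)$, both in broadcast scheduling and in non-clairvoyant scheduling with speed-up curves. Of the three factors $1/\epsilon$ in the previous deterministic bound for broadcasts, the one caused by rounding disappears when the schedule is compared directly with the dual. The other two are inherent.

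Some questions remain. For pages of different sizes, our lower bound applies but our algorithm does not, and the deterministic ratio lies between $\Omega(1/\epsilon^2)$ and $O(1/\epsilon^3)$. For the $\ell_k$-norms with $k>1$, we do not know whether the exponent $2$ in Theorem~\ref{thm:norm} is necessary. Finally, our lower bound uses a number of pages that is more than exponential in $1/\epsilon$. It would be interesting to determine the optimal ratio as a joint function of $\epsilon$ and the number of pages.

\begin{thebibliography}{99}
\bibitem{EdmondsMS} J.~Edmonds. Every deterministic nonclairvoyant scheduler has a suboptimal load threshold. Manuscript.
\end{thebibliography}

\appendix
\section{LP-formulation of broadcast scheduling}
\label{app:lp}

We prove Lemma~\ref{lem:relax}. Fix an offline schedule, in which every transmission lasts $1+\epsilon$. Let $I_j$ be the time interval of the transmission that serves request $j$. For each integer $t\ge0$, let $x_{pt}$ be the time spent on page $p$ during $(t-1,t]$, divided by $1+\epsilon$, and let
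\[
y_{jt}=\frac{|I_j\cap(t-1,t]|}{1+\epsilon}.
\]
Then $\sum_px_{pt}\le1/(1+\epsilon)$, $y_{jt}\le x_{p_jt}$ and $\sum_ty_{jt}=1$. If $y_{jt}>0$, then $t>r_j$, and so $t\ge s_j$. Hence $(x,y)$ is feasible for $(P)$.

If $y_{jt}>0$, then also $t-1<r_j+F_j^*$. Since $F_j^*\ge1$, we get
\[
t+1-s_j\le t+1-r_j\le F_j^*+2\le3F_j^*.
\]
Under~\eqref{eq:Gconcave}, this gives $G_j(t)\le g_j(3F_j^*)\le3g_j(F_j^*)$, by concavity and $g_j(0)=0$. Under~\eqref{eq:Gnorm}, it gives $G_j(t)\le3^kw_j(F_j^*)^k$. Multiplying by $y_{jt}$ and summing over $j$ and $t$ proves the lemma. \qed

\end{document}
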